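\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\uhr}{{\upharpoonright}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\Conv}{\operatorname{Conv}}
\newcommand{\Rf}{\operatorname{Ref}}
\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\WKL}{\mathsf{WKL}}
\newcommand{\WWKL}{\mathsf{WWKL}}
\newcommand{\RT}{\mathsf{RT}}
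\newcommand{\TT}{\mathsf{TT}}
\newcommand{\PMTT}{\mathsf{PMTT}}
\newcommand{\CSL}{\mathsf{CSL}}
\newcommand{\V}{\mathcal V}

\title[Ramsey's theorem over trees and variable words]{The Strength of Ramsey's Theorem over Trees and Variable Words:\\ The Threshold for Weak K\"onig's Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\PMTT^n_{<\infty,\ell}$ be the product form of Milliken's tree theorem for strong subtrees of height $n$, with $\ell$ colors allowed in a solution, and let $\CSL^{n-1}_{<\infty,\ell}$ be the corresponding form of the Carlson--Simpson lemma. We show that over $\RCA$ these principles do not imply weak weak K\"onig's lemma when $\ell$ is at least the Catalan number $C_{n-1}$. For every smaller $\ell$ they imply $\ACA$. In particular, neither Milliken's theorem for height $2$ nor the Carlson--Simpson lemma for $1$-variable words implies $\WKL_0$. This strengthens the theorem of Chong, Li, Liu and Yang on the tree theorem for pairs. We also show that cone avoidance and PA avoidance coincide for Ramsey-like problems, which answers a question of Patey.
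\end{abstract}

\maketitle

\section{Introduction}

Ramsey's theorem $\RT^n_k$ asserts that a $k$-coloring of the $n$-element subsets of $\omega$ is constant on the $n$-element subsets of some infinite set. For $n\ge3$ and $k\ge2$ it is equivalent to $\ACA$ over the base system $\RCA$ (Jockusch \cite{J72}). For $n=2$ it implies neither $\ACA$ (Seetapun and Slaman \cite{SS}) nor weak K\"onig's lemma $\WKL$ (Liu \cite{Liu12}). It does not even imply $\WWKL$, the restriction of $\WKL$ to trees of positive measure (Liu \cite{Liu15}).

The tree theorem $\TT^n_k$ of Chubb, Hirst and McNicholl \cite{CHM} colors the $n$-element chains of $2^{<\omega}$ and asks for a homogeneous copy of $2^{<\omega}$. The principle $\TT^2_2$ is strictly stronger than $\RT^2_2$ (Patey \cite{P16}) and strictly weaker than $\ACA$ (Dzhafarov and Patey \cite{DP}). Chong, Li, Liu and Yang \cite{CLLY} extended Liu's theorem by proving that $\TT^2_k$ does not imply $\WWKL$.

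Two deeper partition theorems for trees are Milliken's theorem \cite{Mil}, whose product form for height $n$ is denoted $\PMTT^n$, and the Carlson--Simpson lemma $\CSL^n$ for $n$-variable words \cite{CS}. Their pigeonhole principles are the Halpern--L\"auchli theorem and an infinite form of the Hales--Jewett theorem. Angl\`es d'Auriac, Cholak, Dzhafarov, Monin and Patey \cite{ACDMP} showed that $\PMTT^2$ does not imply $\ACA$, and that the same holds for $\PMTT^3$ if a solution may use two colors. Recently Liu and Patey \cite{LP} showed that $\CSL^1$ does not imply $\ACA$, and Le Hou\'erou and Patey \cite{LHP} proved a conservation theorem for its two-color case. These results do not decide whether the principles imply $\WKL$.

In higher dimensions the question becomes quantitative. We use the subscript $({<}\infty,\ell)$ when an instance may use any finite number of colors and a solution at most $\ell$. Following work of Wang \cite{Wang}, Cholak and Patey \cite{CP} proved that $\RT^n_{<\infty,\ell}$ admits cone avoidance exactly when $\ell\ge C_{n-1}$, where $C_0,C_1,\ldots=1,1,2,5,14,\ldots$ are the Catalan numbers. Patey separated $\RT^n_{<\infty,\ell}$ from $\WWKL$ for sufficiently large $\ell$ \cite{Pcomb}, and asked which Ramsey-like statements admit PA avoidance and strong PA avoidance \cite{P22}. Our main result determines the threshold for all four families of principles, in every dimension.

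\begin{restatable}{theorem}{main}{\rm (Main Theorem)}\label{main}
Let $n,\ell\ge1$ and let $\mathsf P$ be one of
\[
\RT^n_{<\infty,\ell},\qquad \TT^n_{<\infty,\ell},\qquad \PMTT^n_{<\infty,\ell},\qquad \CSL^{n-1}_{<\infty,\ell}.
\]
If $\ell\ge C_{n-1}$, then $\mathsf P$ does not imply $\WWKL$ over $\RCA$. Indeed, a single $\omega$-model of $\RCA+\neg\WWKL$ satisfies all such $\mathsf P$, for all $n$. If $\ell<C_{n-1}$, then $\mathsf P$ implies $\ACA$ over $\RCA$.
\end{restatable}

The last sentence is a consequence of \cite{CP}, and is included to show that the bound is exact. The theorem of \cite{CLLY} is the case of $\TT^2$ with $\ell=1$. The same values of $n$ and $\ell$ give $\RCA+\PMTT^2+\CSL^1\nvdash\WWKL$. The proof also answers Patey's question (Corollary \ref{ramseylike}), and gives cone avoidance at the Catalan bound for Milliken's theorem and the Carlson--Simpson lemma in every dimension.

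We attach to each finite set of levels a binary tree, its \emph{shape}, and show that a coloring can be made to depend on shapes alone without computing a bounded enumeration of a prescribed set (Theorem \ref{canon}). Shapes are a variant of the largeness graphs of \cite{CP,P22}. From \cite{Liu15,CLLY} we take scattered families, the passage from $\Pi^0_1$-classes of colorings to arbitrary colorings, and the alternation of two types of extension along a finitely branching tree. The argument of \cite{CLLY} relies on the density of a color in a cone and on the independence of distinct cones. We replace these by an idempotent ultrafilter argument (Lemma \ref{ends}) and a color focusing argument (Lemma \ref{typeI}). These apply to trees and words alike, and allow an induction on the dimension.

Section \ref{prelim} sets up a common language for trees and words. Section \ref{cohesive} proves two cohesiveness lemmas, and Section \ref{separating} carries out the induction. We close with two questions.

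\section{Preliminaries}\label{prelim}

\subsection{Notations and terminologies}

We refer to \cite{Sim} for reverse mathematics. A \emph{tree} is a rooted partial order in which the predecessors of each node form a finite chain, and each node has a finite, nonzero number of immediate successors. Trees are always presented together with the sequence of their finite levels $T(0),T(1),\dots$. A \emph{strong subtree} of $T$ with (finite or infinite) level set $m_0<m_1<\cdots$ is obtained by choosing one node in $T(m_0)$ and then, for each immediate successor of a node chosen in $T(m_i)$, exactly one extension in $T(m_{i+1})$.

For $p\le\omega$, a \emph{$p$-variable word} over a finite alphabet $A$ is a word $w$ over $A\sqcup\{x_i:i<p\}$ in which every $x_i$ occurs, with the first occurrences in increasing order. It is required to be finite if $p$ is. For a word $u$ of length at most $p$, we obtain $w[u]$ by cutting $w$ before the first occurrence of $x_{|u|}$, if there is one, and replacing each $x_i$ by $u(i)$.

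\begin{definition}
A \emph{space} is a tree $X$ with a family of strong subtrees, called \emph{subspaces}, which is isomorphic to one of the following.
\begin{enumerate}
\item[(T)] The level product $\bigcup_mT_0(m)\times\dots\times T_{d-1}(m)$ of finitely many trees. The subspaces are the level products of strong subtrees of the $T_i$ with a common level set.
\item[(W)] The tree $A^{<\omega}$, where $2\le|A|<\omega$. The subspaces are the sets $\{w[u]:u\in A^{<\omega},\ |u|\le p\}$, where $w$ is a $p$-variable word and $p\le\omega$.
\end{enumerate}
The levels of $X$ are labelled, in increasing order, by an infinite set $\lev(X)\subseteq\omega$, and we refer to levels by their labels. The space is \emph{$Z$-computable} if all these data are.
\end{definition}

In case (W) a word is determined by its subspace, and the subspaces contained in that of $w$ are those of the words $w[u]$, with $u$ a variable word. A finite $p$-variable word gives a subspace with $p+1$ levels.

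For a subspace $b$, let $\lev(b)$ be its set of levels, and let $[b]^n$ and $[b]^{\le n}$ be the sets of subspaces of $b$ with exactly $n$ and at most $n$ levels. We identify nodes with one-level subspaces. An \emph{initial segment} of $b$ consists of its nodes below some level. A finite subspace $\tau$ is also called a \emph{stem}. Its \emph{height} $\hgt(\tau)$ is its largest level, $\tp(\tau)$ is its set of nodes on that level, and its \emph{trunk} is $\tau^-=\tau\setminus\tp(\tau)$, which may be empty. A \emph{face} of $\tau$ is a subspace of $\tau$ of the same height.

Suppose that $m\in\lev(X)$ and that $b$ has a level $\ge m$. The \emph{cut} $b\uhr m$ is the stem consisting of the nodes of $b$ below level $m$ and the nodes of $X$ on level $m$ that have an extension in $b$. We say that $b$ \emph{continues} $\tau$ if $b\uhr\hgt(\tau)=\tau$. So $b$ keeps the trunk of $\tau$, while its later nodes only have to extend the top nodes of $\tau$. If $b$ continues $\tau$ and $\alpha$ is a face of $\tau$, put
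\[
\alpha\cdot b=\alpha^-\cup\{t\in b: t\text{ extends a node of }\tp(\alpha)\}.
\]
This operation is associative. For $t\in\tp(\tau)$, the set $t\cdot b$ is the part of $b$ above $t$.

\begin{lemma}\label{basic}
Let $Y$ be a subspace continuing a stem $\tau$, and let $\alpha$ be a face of $\tau$.
\begin{enumerate}[\rm(i)]
\item If $b\subseteq Y$ has a level $\ge\hgt(\tau)$, then $b\uhr\hgt(\tau)$ is a face of $\tau$. If $\tau^-$ is a proper initial segment of $b\subseteq Y$, then $b$ continues $\tau$.
\item $\alpha\cdot Y$ is a subspace continuing $\alpha$.
\item {\rm(Selection)} Let $a$ be empty or a finite subspace of $Y$, and let $L\neq\emptyset$ be a set of levels of $Y$ above those of $a$. Then $Y$ has a subspace with initial segment $a$ and level set $\lev(a)\cup L$.
\item {\rm(Lifting)} Every $b\subseteq Y$ continuing $\alpha$ equals $\alpha\cdot\rho$ for some $\rho\subseteq Y$ continuing $\tau$.
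\item {\rm(Quotient)} If $Y$ is infinite, then the subspaces of $Y$ continuing $\tau$ may be identified, preserving inclusion and cuts, with the subspaces of a space $Y/\tau$. The levels of such a subspace in $Y/\tau$ are its levels $\ge\hgt(\tau)$. In particular $Y$ is itself a space.
\end{enumerate}
The objects in {\rm(ii)--(v)} are computable from the given data.
\end{lemma}

\begin{proof}
In case (T) one works in each factor. For (iv), choose any strong subtree with the required levels above each top node not used by $\alpha$. For (v), take the level product of the trees that lie in the factors of $Y$ above the top nodes of the factors of $\tau$.

In case (W), cuts are prefixes of words, which gives (i). For (iii), write $a=Y[u]$, or take $u$ empty if $a$ is, and extend $u$ by new variables at the required positions and a fixed letter elsewhere. Let $\bar x=x_0\cdots x_{p-1}$ list the variables of $\tau$. The subspaces of $Y$ continuing $\tau$ are the words $Y[\bar xv]$, where $v$ is a variable word over the alphabet $A\cup\{x_0,\dots,x_{p-1}\}$. This is (v). Write $\alpha=\tau[u]$ with $|u|=p$. Then $\alpha\cdot Y[\bar xv]=Y[uv']$, where $v'$ results from $v$ by replacing each $x_i$, $i<p$, by $u(i)$. This gives (ii). Every subspace of $Y$ continuing $\alpha$ has the form $Y[uv']$, and $v'$ arises from some $v$ because each variable of $u$ is some $u(i)$. This gives (iv).
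\end{proof}

We use the following classical theorem only as a combinatorial fact.

\begin{theorem}[Milliken \cite{Mil}; Carlson and Simpson \cite{CS}]\label{ramsey}
If $X$ is a space and $n\ge1$, then every finite coloring of $[X]^n$ is constant on $[Y]^n$ for some infinite subspace $Y$.
\end{theorem}

Let $Y$ be infinite and continue $\tau$, and let $c$ color finite subspaces of $Y$. To apply a partition theorem for $i$-level subspaces \emph{over $\tau$} means to apply it to the coloring $\rho\mapsto(c(\alpha\cdot\rho))_\alpha$ of $[Y/\tau]^i$. Here $\alpha$ ranges over the faces of $\tau$ for which the value is defined. This yields $Y'\subseteq Y$ continuing $\tau$. By lifting, the conclusion of the theorem holds for the $b\subseteq Y'$ with exactly $i$ levels $\ge\hgt(\tau)$, separately for each value of $b\uhr\hgt(\tau)$.

\subsection{The main result}

\begin{definition}
$\PMTT^n_{<\infty,\ell}$ states that for every space $X$ of type (T), every finite coloring of $[X]^n$ takes at most $\ell$ values on $[Y]^n$ for some infinite subspace $Y$. $\CSL^{n-1}_{<\infty,\ell}$ is the same statement for type (W), that is, for colorings of $(n-1)$-variable words. $\RT^n_{<\infty,\ell}$ is the case of a single tree without branching. $\TT^n_{<\infty,\ell}$ states that every finite coloring of the $n$-element chains of $2^{<\omega}$ takes at most $\ell$ values on some subset order isomorphic to $2^{<\omega}$.
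\end{definition}

The Carlson--Simpson lemma for one letter follows from that for two by identifying the letters. The principle $\WWKL$ states that every prefix-closed $T\subseteq2^{<\omega}$ with $\inf_x2^{-x}|T\cap2^x|>0$ has an infinite path.

\main*

The model is obtained from the following preservation properties \cite{Liu15,CLLY}. For $S\subseteq2^{<\omega}$ write $S_x=S\cap2^x$. A \emph{bounded enumeration} of $S$ is a function $g$ such that, for some $l$ and all $x$, the set $g(x)\subseteq2^x$ has at most $l$ elements and meets $S_x$.

\begin{definition}
A coloring problem admits \emph{avoidance of bounded enumeration} if, whenever $D$ computes no bounded enumeration of $S$, every $D$-computable coloring has a solution $G$ such that $D\oplus G$ computes none. It admits \emph{$\Pi^0_1$-class avoidance} if every nonempty $\Pi^{0,D}_1$-class of $k$-colorings has a member with such a solution, and \emph{strong avoidance} if every coloring has such a solution. In all three cases the underlying trees are $D$-computable.
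\end{definition}

\begin{theorem}\label{avoid}
Let $\mathsf P$ be as in Theorem \ref{main}. Each of avoidance and $\Pi^0_1$-class avoidance of bounded enumeration holds for $\mathsf P$ if and only if $\ell\ge C_{n-1}$. Strong avoidance holds if and only if $\ell\ge C_n$.
\end{theorem}

\subsection{Enumerators and shapes}

Fix $S$, and a set $D$ computing no bounded enumeration of $S$. We assume that every $S_x$ is nonempty, since otherwise there is nothing to avoid. The first lemma is the usual Kleene--Post--Spector construction of an upper bound.

\begin{lemma}\label{upper}
Suppose that no finite join of the sets $Z_0,Z_1,\dots$ computes a bounded enumeration of $S$. Then there is a set $Z$ which computes none, and whose $i$th column differs finitely from $Z_i$ for every $i$.
\end{lemma}

\begin{proof}
At stage $i$ we have fixed the first $i$ columns of $Z$ and finitely many other bits. Consider the $i$th pair $(\Phi,l)$ of a Turing functional and a bound. If some finite extension makes some $\Phi(x)$ converge to a value that is not a subset of $2^x$ of size at most $l$ meeting $S_x$, adopt it. Otherwise there is an $x$ on which no finite extension makes $\Phi$ converge, or else the fixed columns would compute a bounded enumeration. Finish the stage by copying $Z_i$ into the unused part of column $i$.
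\end{proof}

Apply the lemma with $Z_0=D$, and with $Z_{i+1}=\omega$ or $\emptyset$ according as the $i$th string is in $S$ or not. Then $S$ is limit computable in $Z$. Replacing $D$ by $Z$, we assume from now on that $S\le_TD'$. Call $Z$ \emph{tame} if $Z\ge_TD$ and $Z$ computes no bounded enumeration of $S$. \emph{A tame set does not compute $D'$.}

An \emph{enumerator over $Z$}, on a $Z$-computable space, is a partial $Z$-computable map $(b,x)\mapsto\Psi^b(x)\subseteq2^x$, where $b$ is a finite subspace. Its values must have size at most some constant $l(\Psi)$, and a value defined on an initial segment of $b$ must be kept on $b$. For infinite $G$ we let $\Psi^G$ be the union of the $\Psi^b$ over the finite initial segments $b$ of $G$, and $\Psi^\emptyset$ is nowhere defined. We say that $b$ \emph{refutes} $\Psi$ if some $\Psi^b(x)$ is defined and disjoint from $S_x$. So for tame $Z$, the set $Z\oplus G$ is tame provided that, for each enumerator $\Psi$ over $Z$, either $G$ refutes $\Psi$ or $\Psi^G$ is not total. For each $r$ there is a \emph{progress enumerator}, which outputs $\emptyset$ if $b$ has at least $r$ levels and is undefined otherwise.

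A family $\V$ of subsets of $2^x$ is \emph{$l$-scattered} if no set of at most $l$ strings meets every member of $\V$. The next lemma is the basic device of \cite{Liu15}.

\begin{lemma}\label{scatter}
Let $Z$ be tame, and let $\V_x\subseteq\mathcal P(2^x)$ be uniformly co-c.e.\ in $Z$, with $S_x\in\V_x$ for all $x$. Then for every $l$, some $\V_x$ is $l$-scattered.
\end{lemma}

\begin{proof}
Otherwise, given $x$, wait until some set of at most $l$ strings meets every $V\subseteq 2^x$ not yet removed from $\V_x$, and output it. This is a $Z$-computable bounded enumeration of $S$.
\end{proof}

A \emph{shape} is either the leaf $\bullet$ or an ordered pair of shapes. There are $C_{n-1}$ shapes with $n$ leaves. Fix a $D$-computable injection $\kappa:\omega\to\omega$ with range $D'$. Define the shape of a nonempty finite $\lambda\subseteq\omega$ as follows. If $|\lambda|=1$, then $\sh(\lambda)=\bullet$. Otherwise let $s$ minimize $\kappa$ on $[\min\lambda,\max\lambda)$, and put
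\[
\sh(\lambda)=\big(\sh(\lambda\cap[0,s]),\ \sh(\lambda\cap(s,\infty))\big).
\]
Call $\lambda$ \emph{short} if the minimum of $\kappa$ on $[\min\lambda,\infty)$ is attained at some $s\ge\max\lambda$. The map $\sh$ is $D$-computable, shortness is c.e.\ in $D$, and nonempty subsets of short sets are short.

\begin{lemma}\label{shapes}
Suppose that $Z\ge_TD$ does not compute $D'$.
\begin{enumerate}[\rm(i)]
\item For every finite $\lambda$ there are a bound $N$ and a \emph{limit shape} $\sh^\infty(\lambda)$, with $|\lambda|+1$ leaves, such that for all nonempty finite $\lambda'\subseteq[N,\infty)$, the shape $\sh(\lambda\cup\lambda')$ is $\sh^\infty(\lambda)$ with its last leaf replaced by $\sh(\lambda')$. If $\lambda$ is short, then $\sh^\infty(\lambda\cup\lambda')=(\sh(\lambda),\sh^\infty(\lambda'))$ for all finite $\lambda'\subseteq[N,\infty)$.
\item A $Z$-c.e.\ family of nonempty finite sets with unbounded minima has short members with unbounded minima.
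\item If $L\le_TZ$ is infinite, then every shape is the limit shape of a subset of $L$, and hence also the shape of a subset of $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $\sh^\infty(\emptyset)=\bullet$. For $\lambda\neq\emptyset$, let $s$ minimize $\kappa$ on $[\min\lambda,\infty)$, and let $\lambda_0=\lambda\cap[0,s]$ and $\lambda_1=\lambda\setminus\lambda_0$. If $\min\lambda'$ exceeds $s$ and $\max\lambda$, then $\sh(\lambda\cup\lambda')=(\sh(\lambda_0),\sh(\lambda_1\cup\lambda'))$. Now apply induction to $\lambda_1$, which is empty if $\lambda$ is short.

(ii) Suppose that all members $\lambda$ with large enough minimum fail to be short. For these we can $Z$-compute the minimum of $\kappa$ on $[\min\lambda,\infty)$, and it tends to infinity with $\min\lambda$. Given $y$, find such a $\lambda$ for which it exceeds $y$. Then $y\in D'$ if and only if $y=\kappa(s)$ for some $s<\min\lambda$. So $D'\le_TZ$, a contradiction.

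(iii) Use induction on the shape, for all $L$ at once. The leaf is $\sh^\infty(\emptyset)$. Given $(\theta_0,\theta_1)$, every tail of $L$ has a subset of shape $\theta_0$, so by (ii) there is a short $\lambda\subseteq L$ of that shape. Add to it a set of limit shape $\theta_1$ from a far tail of $L$, and use (i).
\end{proof}

For a finite subspace $b$ we write $\sh(b)$ and $\sh^\infty(b)$ for the shape and limit shape of $\lev(b)$, and call $b$ short if $\lev(b)$ is.

\section{Cohesive Subspaces}\label{cohesive}

In this section $Z_0$ is tame and $X$ is a $Z_0$-computable space. We show that tameness survives two ways of passing to a limit.

\subsection{Fusion}

A \emph{condition} is a triple $(\tau,Y,Z)$, where $Z\ge_TZ_0$ is tame and $Y\le_TZ$ is an infinite subspace continuing the stem $\tau$. A condition $(\tau',Y',Z')$ \emph{extends} it if $\tau'$ continues $\tau$, $Y'\subseteq Y$ and $Z'\ge_TZ$. The extension is \emph{pure} if $\tau'=\tau$. If the number of levels of the stems is unbounded along a decreasing sequence of conditions, then the union $G$ of their trunks is an infinite subspace, called the \emph{limit}. For each $(\tau,Y,Z)$ in the sequence, $G$ continues $\tau$ and is contained in $Y$.

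The condition $(\tau,Y,Z)$ \emph{meets} an enumerator $\Psi$ if either $\tau^-$ refutes $\Psi$, or there is an $x$ such that $\Psi^b(x)$ is undefined for all finite $b\subseteq Y$ continuing $\tau$. In this case the limit $G$ refutes $\Psi$ or makes $\Psi^G$ partial. A progress enumerator can only be met in the first way.

\begin{lemma}\label{fusion}
Let $p_0$ be a condition. Suppose that some rule, which may depend on the earlier stages, chooses at stage $s$ a pure extension $q_s$ of a given condition $p_s$. Then one can choose each $p_{s+1}$ extending $q_s$, with more levels in its stem, so that some tame set computes the limit $G$ and the oracle of each $q_s$.
\end{lemma}

\begin{proof}
Every $(\tau,Y,Z)$ has an extension meeting a given enumerator $\Psi$ over $Z$. Indeed, if some finite $b\subseteq Y$ continuing $\tau$ refutes $\Psi$, replace $Y$ by $b\cdot Y$, and replace $\tau$ by an initial segment of $b\cdot Y$ longer than $b$. If there is no such $b$, then the condition already meets $\Psi$, since otherwise a search for convergent computations gives a $Z$-computable bounded enumeration. The stem can always be lengthened. By bookkeeping we meet every enumerator over the oracle $Z$ of every $q_s$. Then each such $Z\oplus G$ is tame, and Lemma \ref{upper} applies.
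\end{proof}

\subsection{Removing the dependence on the top level}

The next lemma takes over the role played by the tree-split principle in \cite{CLLY}. Its case $n=1$ should be compared with the infinite Hales--Jewett principle used in \cite{LP}. The proof combines maximal families of $\Sigma^0_1$ sets, in the spirit of Monin and Patey \cite{MP}, with the Galvin--Glazer method.

\begin{lemma}\label{ends}
Let $c$ be any finite coloring of $[X]^{\le n}$. There is an infinite subspace $G$, with $Z_0\oplus G$ tame, such that for infinitely many $m\in\lev(X)$ the color of a face of $G\uhr m$ with at most $n$ levels depends only on its trunk. In particular, $c$ is constant on $\tp(G\uhr m)$ for each of these $m$.
\end{lemma}

\begin{proof}
For $m\in\lev(X)$, let $B_m$ be the set of stems that continue $X\uhr m$ and have more levels than it. Every stem $\tau$ of height $m$ is a face of $X\uhr m$, so $\tau\cdot\sigma$ is defined for $\sigma\in B_m$. It continues $\tau$ and has more levels. In particular $\sigma\cdot\sigma'\in B_m$ whenever $\sigma\in B_m$ and $\sigma'\in B_{\hgt(\sigma)}$. Call $A\subseteq B_m$ \emph{open} if $\sigma\in A$ implies $\sigma\cdot\sigma'\in A$ for all such $\sigma'$. For $\tau$ of height $m$ and an enumerator $\Psi$ over $Z_0$, the following sets are open:
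\begin{align*}
\Conv(\tau,\Psi,x)&=\{\sigma\in B_m:\Psi^{(\tau\cdot\sigma)^-}(x)\text{ is defined}\},\\
\Rf(\tau,\Psi)&=\{\sigma\in B_m:(\tau\cdot\sigma)^-\text{ refutes }\Psi\}.
\end{align*}
Given a finite coloring $e$ of $[X]^{\le n}$, call $\sigma\in B_m$ \emph{$e$-flat} if $e(\alpha)=e(\beta)$ for all faces $\alpha,\beta\in[X]^{\le n}$ of $\sigma$ with $\alpha^-=\beta^-$ and $\alpha\uhr m=\beta\uhr m$. Let $F_m(e)$ be the set of these $\sigma$. It is nonempty: apply Theorem \ref{ramsey} over $X\uhr m$ in dimensions $1,\dots,n$, and take a long initial segment. Forming product colorings, we see that the sets $F_m(e)$ have the finite intersection property.

\medskip\noindent\emph{Step 1: choosing a filter.}
Let $\mathcal L_m$ be a maximal family of $Z_0$-c.e.\ open subsets of $B_m$ which, together with all the $F_m(e)$, has the finite intersection property. It is closed under finite intersections. Call $(\tau,\Psi)$ \emph{active} if $\Conv(\tau,\Psi,x)\in\mathcal L_m$ for all $x$. Let $\mathcal A_m$ consist of $\mathcal L_m$, all $F_m(e)$, and the sets $\Rf(\tau,\Psi)$ for active pairs.

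We claim that $\mathcal A_m$ has the finite intersection property. If not, there are $A\in\mathcal L_m$, a $k$-coloring $e$ and active pairs $(\tau_i,\Psi_i)$, $i<p$, such that $A\cap F_m(e)\cap\bigcap_i\Rf(\tau_i,\Psi_i)=\emptyset$. Put $A_x=A\cap\bigcap_i\Conv(\tau_i,\Psi_i,x)\in\mathcal L_m$. Let $\V_x$ be the set of $V\subseteq2^x$ for which there is a $k$-coloring $e_V$ such that
\[
V\cap\bigcup_{i<p}\Psi_i^{(\tau_i\cdot\sigma)^-}(x)\neq\emptyset\qquad\text{for all }\sigma\in A_x\cap F_m(e_V).
\]
By compactness $\V_x$ is uniformly co-c.e.\ in $Z_0$, and $e$ witnesses $S_x\in\V_x$. By Lemma \ref{scatter}, some $\V_x$ is $\sum_il(\Psi_i)$-scattered. But some $\sigma\in A_x$ is $e_V$-flat for all $V\in\V_x$, and for this $\sigma$ the displayed union meets every member of $\V_x$. This contradiction proves the claim.

If $(\tau,\Psi)$ is not active, then by maximality some $\Conv(\tau,\Psi,x)$ is disjoint from a finite intersection of members of $\mathcal A_m$. So for every pair $(\tau,\Psi)$, each ultrafilter extending $\mathcal A_m$ contains either $\Rf(\tau,\Psi)$ or the complement of some $\Conv(\tau,\Psi,x)$.

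\medskip\noindent\emph{Step 2: an idempotent.}
Let $\Sigma$ be the nonempty compact Hausdorff space of sequences $P=(P_m)_{m\in\lev(X)}$, where $P_m\supseteq\mathcal A_m$ is an ultrafilter on $B_m$. For $A\subseteq B_m$ and $\sigma\in B_m$, let $A/\sigma=\{\sigma'\in B_{\hgt(\sigma)}:\sigma\cdot\sigma'\in A\}$. Define
\[
A\in(PP')_m\iff\{\sigma:A/\sigma\in P'_{\hgt(\sigma)}\}\in P_m.
\]
This product is associative and continuous in $P$. We check that $PP'\in\Sigma$ for $P,P'\in\Sigma$. Open sets in $P_m$ belong to $(PP')_m$, so it remains to consider $F_m(e)$.

Let $\alpha\in[X]^{\le n}$ have height $m'$. In an $e$-flat $\sigma'\in B_{m'}$, the faces that continue $\alpha$ and have trunk $\alpha^-$ share one color. Let $e'(\alpha)$ be the value of this color for $P'_{m'}$-almost all $\sigma'$. Now let $\sigma\in F_m(e')$ have height $m'$. Then $P'_{m'}$-almost every $\sigma'$ is $e$-flat and gives the value $e'(\alpha)$ for each of the finitely many $\alpha$ of height $m'$. We show that $\sigma\cdot\sigma'\in F_m(e)$ for such $\sigma'$.

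Let $\alpha,\beta\in[X]^{\le n}$ be faces of $\sigma\cdot\sigma'$ with $\alpha^-=\beta^-$ and $\alpha\uhr m=\beta\uhr m$. They are also faces of $\sigma'$. If $\alpha^-$ has a level $\ge m'$, then $\alpha\uhr m'=\beta\uhr m'$, and so $e(\alpha)=e(\beta)$ by flatness of $\sigma'$. Otherwise $\alpha\uhr m'$ and $\beta\uhr m'$ are faces of $\sigma$ with the same trunk and the same cut at $m$. Hence
$e(\alpha)=e'(\alpha\uhr m')=e'(\beta\uhr m')=e(\beta)$.

Thus $\Sigma$ is a compact Hausdorff semigroup whose multiplication is continuous on one side. By the Ellis--Numakura lemma \cite{HS}, it contains some $P$ with $PP=P$.

\medskip\noindent\emph{Step 3: the construction.}
List the enumerators over $Z_0$ as $\Phi_0,\Phi_1,\dots$. We build stems $\tau_s$ of height $m_s$ and sets $A_s\in P_{m_s}$, starting with the root $\tau_0$ of $X$ and $A_0=F_{m_0}(c)$. Using Step 1, obtain $A_s'\in P_{m_s}$ by intersecting $A_s$ with $\Rf(\tau_s,\Phi_s)$ or with the complement of some $\Conv(\tau_s,\Phi_s,x)$. Since $PP=P$, there is a $\sigma_s\in A'_s$ with $A'_s/\sigma_s\in P_{\hgt(\sigma_s)}$. Put $\tau_{s+1}=\tau_s\cdot\sigma_s$ and $A_{s+1}=A'_s/\sigma_s$.

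Then $\sigma_s\cdots\sigma_{s'}\in A_s'$ whenever $s\le s'$. Let $G=\bigcup_s\tau_s^-$. For each $s$, either $G$ refutes $\Phi_s$ or $\Phi_s^G$ is partial. Moreover $G\uhr m_{s+1}=\sigma_0\cdots\sigma_s$ is $c$-flat. Every face has the root as its cut at $m_0$, so $G$ is as required.
\end{proof}

\section{Separating $\WWKL$ from $\PMTT$ and $\CSL$}\label{separating}

Theorems \ref{main} and \ref{avoid} follow from a canonical form for colorings on tame subspaces.

\begin{theorem}\label{canon}
For every $n\ge1$ the following two statements hold, for all tame $Z$ and all $Z$-computable spaces $X$.
\begin{enumerate}
\item[$(\mathrm W_n)$] For every nonempty $\Pi^{0,Z}_1$-class $Q$ of $k$-colorings of $[X]^n$, there are $e\in Q$ and an infinite subspace $G$, with $Z\oplus G$ tame, such that on $[G]^n$ the color $e(b)$ depends only on $\sh(b)$.
\item[$(\mathrm S_n)$] For every finite coloring $c$ of $[X]^n$, there is an infinite subspace $G$, with $Z\oplus G$ tame, such that on $[G]^n$ the color $c(b)$ depends only on $\sh^\infty(b)$.
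\end{enumerate}
\end{theorem}

We prove these in the order $(\mathrm W_1),(\mathrm S_1),(\mathrm W_2),(\mathrm S_2),\dots$, by means of the next two theorems.

\begin{theorem}\label{reduce}
If $(\mathrm W_i)$ holds for $1\le i\le n$ and $(\mathrm S_i)$ holds for $1\le i<n$, then $(\mathrm S_n)$ holds.
\end{theorem}

\begin{theorem}\label{class}
If $(\mathrm W_i)$ and $(\mathrm S_i)$ hold for $1\le i<n$, then $(\mathrm W_n)$ holds.
\end{theorem}

We shall often apply $(\mathrm W_i)$ for several $i$ in succession to one class. This is legitimate for two reasons. A computable image of a $\Pi^0_1$-class of finite colorings is again a $\Pi^0_1$-class. And after each application, the members that satisfy the conclusion on the new subspace form a nonempty $\Pi^0_1$-class relative to the new tame oracle.

\subsection{Reduction to $\Pi^0_1$-class avoidance}

We prove Theorem \ref{reduce}. The division of a subspace into a first block and a distant remainder follows \cite{Wang,CP}. Fix a tame $Z_0$, a $Z_0$-computable space $X$ and $c:[X]^n\to k$. In this subsection a \emph{pattern} is a map $\chi$ from the shapes with $n+1$ leaves to $k$.

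A condition $(\tau,Y,Z)$ is a \emph{$\chi$-condition} if $c(b)=\chi(\sh^\infty(b))$ for every $b\in[Y]^n$ whose root lies in $\tau^-$. This is vacuous when $\tau$ is a single node. A $\chi$-condition is \emph{bad} if there is an enumerator over $Z_0$ that is met by no $\chi$-condition extending it. Badness passes to all $\chi$-conditions extending a bad one.

Suppose that some $\chi$-condition has no bad extension. Then there is a decreasing sequence of $\chi$-conditions meeting all enumerators over $Z_0$, including the progress enumerators, and its limit witnesses $(\mathrm S_n)$. So we assume the following and derive a contradiction:
\begin{equation}\label{dagger}
\text{for every $\chi$, every $\chi$-condition is extended by a bad $\chi$-condition.}\tag{$\dagger$}
\end{equation}

\begin{claim}\label{cover}
There is a condition $(\tau,Y,Z)$ with the following property. For every map $f$ from $\tp(\tau)$ to patterns, there are a face $\alpha$ of $\tau$ and a pattern $\chi$ such that $f$ is constantly $\chi$ on $\tp(\alpha)$ and $(\alpha,\alpha\cdot Y,Z)$ is a bad $\chi$-condition.
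\end{claim}

\begin{proof}
For $q=(\tau,Y,Z)$, let $J(q)$ be the finite set of pairs $(\alpha,\chi)$ such that $(\alpha,\alpha\cdot Y,Z)$ is a bad $\chi$-condition. It can only grow under pure extension. Apply Lemma \ref{fusion}, starting from the root of $X$, with the rule that $q_s=(\tau_s,Y_s,Z^s)$ is a pure extension with $J(q_s)$ maximal. Let $G$ be the limit, let $Z^\infty$ be the tame set given by the lemma, and let $m_s=\hgt(\tau_s)$.

Suppose that each $q_s$ fails to have the property, as shown by a map $f_s$. Give a node $t\in G$ with level in $[m_s,m_{s+1})$ the color $f_s(t\uhr m_s)$. By Lemma \ref{ends} in the space $G$, there are an infinite $G'\subseteq G$ with $Z^\infty\oplus G'$ tame and a pattern $\chi$ such that, for infinitely many $s$, the map $f_s$ is constantly $\chi$ on $\tp(G'\uhr m_s)$.

By \eqref{dagger} there is a bad $\chi$-condition $(\sigma,H,Z')$ with $H\subseteq G'$ and $Z'\ge_TZ^\infty$. Take $s$ as above with $m_s\ge\hgt(\sigma)$. By selection we may assume that $H$ has no level in $[\hgt(\sigma),m_s)$. Then $\alpha=H\uhr m_s$ is a face of $\tau_s$ with trunk $\sigma^-$, the map $f_s$ is constantly $\chi$ on $\tp(\alpha)$, and $(\alpha,H,Z')$ is a bad $\chi$-condition. By lifting, $H=\alpha\cdot Y'$ for a pure extension $(\tau_s,Y',Z')$ of $q_s$. Maximality gives $(\alpha,\chi)\in J(q_s)$, contrary to the choice of $f_s$.
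\end{proof}

Fix such a condition $q=(\tau,Y,Z)$. List $J(q)$ as $(\alpha_j,\chi_j)$, $j\in J$, and let $\Psi_j$ witness the badness of $(\alpha_j,\alpha_j\cdot Y,Z)$. Put $U=Y/\tau$. The levels, shapes and faces of subspaces of $U$ are computed in $U$.

Let $\Theta$ be the set of shapes with at most $n$ leaves, and let $K$ be the finite set of maps $\tp(\tau)\times\Theta\to k$. Each $g:\Theta\to K$ determines a map $f_g$ from $\tp(\tau)$ to patterns by
\[
f_g(t)\big((\theta_0,\theta_1)\big)=g(\theta_0)(t,\theta_1).
\]
Using Claim \ref{cover}, fix $j(g)\in J$ such that $f_g$ is constantly $\chi_{j(g)}$ on $\tp(\alpha_{j(g)})$. Given $e:[U]^{\le n+1}\to K$, say that a stem $\sigma$ of $U$ with at least two levels \emph{obeys} $(e,g)$ if $\sigma^-$ is short and $e(\beta)=g(\sh(\beta^-))$ for every face $\beta$ of $\sigma$ having between $2$ and $n+1$ levels.

\begin{claim}\label{obey}
There is an $e:[U]^{\le n+1}\to K$ such that whenever $\sigma$ obeys $(e,g)$, the subspace $\alpha_{j(g)}\cdot\sigma^-$ does not refute $\Psi_{j(g)}$.
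\end{claim}

\begin{proof}
For each $M\in\lev(U)$ separately, apply $(\mathrm S_1),\dots,(\mathrm S_{n-1})$ over $Y\uhr M$. This gives a pure extension $(Y\uhr M,Y_M,Z_M)$ of $(Y\uhr M,Y,Z)$ with the following property. If $b\in[Y_M]^n$ has between $1$ and $n-1$ levels $\ge M$, then $c(b)$ depends only on $b\uhr M$ and the limit shape of those levels. By selection we may assume that the levels $\ge M$ of $Y_M$ exceed the bounds of Lemma \ref{shapes}(i) for all $\lambda\subseteq[0,M)$.

Let $\beta$ be a stem of $U$ of height $M$ with $i+1$ levels, where $1\le i\le n$, and let $t\in\tp(\tau)$. If $i=n$, put $e(\beta)(t,\bullet)=c(t\cdot\beta^-)$. If $i<n$, let $e(\beta)(t,\theta)$ be the common color of the $b\in[Y_M]^n$ that continue $t\cdot\beta$ and whose levels $\ge M$ have limit shape $\theta$. All values not specified in this way are $0$.

Let $\sigma$ have height $M$ and obey $(e,g)$. Put $j=j(g)$ and $\gamma=\alpha_j\cdot\sigma$. The condition $(\gamma,\gamma\cdot Y_M,Z_M)$ extends $(\alpha_j,\alpha_j\cdot Y,Z)$, and its trunk is $\alpha_j\cdot\sigma^-$. By the choice of $\Psi_j$, it suffices to show that it is a $\chi_j$-condition.

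So let $b\in[\gamma\cdot Y_M]^n$ have its root in $\gamma^-$. If the root is in $\alpha_j^-$, then $b$ has the right color because $(\alpha_j,\alpha_j\cdot Y,Z)$ is a $\chi_j$-condition. Otherwise $b$ lies above some $t\in\tp(\alpha_j)$. If $b$ has a level $\ge M$, consider the face $b\uhr M$ of $t\cdot\sigma$. If not, select a face of $t\cdot\sigma$ with trunk $b$. In either case, by lifting, this face is $t\cdot\beta$ for a face $\beta$ of $\sigma$. Let $\theta_0=\sh(\beta^-)$, and let $\theta_1$ be the limit shape of the possibly empty set of levels $\ge M$ of $b$. Since $\beta^-$ is short, $\sh^\infty(b)=(\theta_0,\theta_1)$. Therefore
\[
c(b)=e(\beta)(t,\theta_1)=g(\theta_0)(t,\theta_1)=f_g(t)(\sh^\infty(b))=\chi_j(\sh^\infty(b)).\qedhere
\]
\end{proof}

For a finite subspace $\rho$ of $U$, write $\Gamma_j^\rho$ for $\Psi_j^{\alpha_j\cdot\rho}$. Let $\V_x$ be the set of $V\subseteq2^x$ for which there is an $e_V:[U]^{\le n+1}\to K$ such that
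\[
\text{if $\sigma$ obeys $(e_V,g)$ and $\Gamma_{j(g)}^{\sigma^-}(x)$ is defined, then it meets $V$.}
\]
As shortness is c.e.\ in $D$, this is a $\Pi^{0,Z}_1$ property of $e_V$. So $\V_x$ is uniformly co-c.e.\ in $Z$, and $S_x\in\V_x$ by Claim \ref{obey}. By Lemma \ref{scatter}, fix $x$ such that $\V_x$ is $\sum_{j\in J}l(\Psi_j)$-scattered, and fix the colorings $e_V$ for $V\in\V_x$.

Apply Lemma \ref{ends} in $U$ to the product of the $e_V$, obtaining $U_1$ with $Z\oplus U_1$ tame. Let $Q$ be the class of tuples $(d_V)_{V\in\V_x}$ of colorings $d_V:[U_1]^{\le n}\to K$ such that, for all $V$, all $g$ and all short $\rho\subseteq U_1$,
\begin{equation}\label{star}
\text{if $d_V=g\circ\sh$ on $[\rho]^{\le n}$ and $\Gamma^\rho_{j(g)}(x)$ is defined, then it meets $V$.}\tag{$*$}
\end{equation}
This is a $\Pi^{0,Z\oplus U_1}_1$-class, and we check that it is nonempty. Let $M$ be one of the infinitely many levels given by Lemma \ref{ends}. Setting $d_V(\beta^-)=e_V(\beta)$ for the faces $\beta$ of $U_1\uhr M$ defines $d_V$ unambiguously below $M$. Each $\rho\subseteq U_1$ below $M$ is the trunk of a face $\sigma$ of $U_1\uhr M$. If $\rho$ is short and $d_V=g\circ\sh$ on $[\rho]^{\le n}$, then $\sigma$ obeys $(e_V,g)$. Hence \eqref{star} holds below $M$, and $Q\neq\emptyset$ by compactness.

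Now apply $(\mathrm W_1),\dots,(\mathrm W_n)$ to $Q$. We obtain a tame $Z'\ge_TZ$, an infinite $Z'$-computable $U_2\subseteq U_1$, a tuple $(d_V)\in Q$ and maps $g_V:\Theta\to K$ such that $d_V=g_V\circ\sh$ on $[U_2]^{\le n}$.

Let $j\in J$. For every infinite $Z'$-computable $U_3\subseteq U_2$, the $\chi_j$-condition $(\alpha_j,\alpha_j\cdot U_3,Z')$ does not meet $\Psi_j$. So, by lifting, $\Gamma_j^\rho(x)$ is defined for some finite $\rho\subseteq U_3$. The first level of $U_3$ can be arbitrarily large. Lemma \ref{shapes}(ii) therefore gives a short $\rho_j\subseteq U_2$ with $\Gamma_j^{\rho_j}(x)$ defined. By \eqref{star} with $g=g_V$, the set $\bigcup_{j\in J}\Gamma_j^{\rho_j}(x)$ meets every $V\in\V_x$. This contradicts the choice of $x$, and Theorem \ref{reduce} is proved.\qed

\subsection{$\Pi^0_1$-class avoidance of bounded enumeration}

We turn to Theorem \ref{class}. Fix $n$, and assume $(\mathrm W_i)$ and $(\mathrm S_i)$ for $i<n$.

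\subsubsection{States and live patterns}

A \emph{state} is a triple $(Z,X,Q)$ as in the hypothesis of $(\mathrm W_n)$. From now on a \emph{pattern} is a map $\chi$ from the shapes with $n$ leaves to the colors of $Q$. A subspace $Y$ is \emph{$\chi$-colored by $e$} if $e=\chi\circ\sh$ on $[Y]^n$. Let $\Sol(\chi)$ be the set of infinite subspaces of $X$ that are $\chi$-colored by some member of $Q$.

\begin{definition}
An infinite subspace $Y$ is \emph{almost $\chi$-colored by $e$} if
\begin{enumerate}[(a)]
\item for each subspace $a\subseteq Y$ with fewer than $n$ levels there is an $N$ such that $e(b)=\chi(\sh(b))$ for all $b\in[Y]^n$ that have $a$ as an initial segment and whose other levels are $\ge N$; and
\item some infinite subspace of $Y$ is $\chi$-colored by $e$.
\end{enumerate}
The pattern $\chi$ is \emph{live} in $(Z,X,Q)$ if some $Y\subseteq X$ with $Z\oplus Y$ tame is almost $\chi$-colored by a member of $Q$.
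\end{definition}

Subspaces are nonempty, so (a) is vacuous for $n=1$. For $n\ge2$, clause (b) follows from (a) by selecting a sparse enough set of levels. If $\chi$ is live, then $\Sol(\chi)\neq\emptyset$.

\begin{lemma}\label{live}
Every state $(Z,X,Q)$ has a live pattern.
\end{lemma}

\begin{proof}
For $n=1$, take $Y=X$ and use Theorem \ref{ramsey}. Let $n\ge2$. Use Lemma \ref{fusion}, applying $(\mathrm W_1),\dots,(\mathrm W_{n-1})$ over the current stem at each stage. This gives conditions $(\tau_s,Y_s,Z^s)$, with stems of height $m_s$, and nonempty $\Pi^{0,Z^s}_1$-classes $Q\supseteq Q_0\supseteq Q_1\supseteq\cdots$ with the following property. If $e\in Q_s$, and $b\in[Y_s]^n$ has between $1$ and $n-1$ levels $\ge m_s$, then $e(b)$ depends only on $b\uhr m_s$ and the shape of those levels. Let $G$ be the limit, so that $Z\oplus G$ is tame, and choose $e\in\bigcap_sQ_s$.

Let $\beta\in[G]^{i+1}$, where $1\le i<n$, and suppose that $\hgt(\beta^-)<m_s\le\hgt(\beta)$ for some $s$. Then there is a map $E(\beta)$ on the shapes with $n-i$ leaves such that $e(b)=E(\beta)(\theta)$ whenever $b\in[G]^n$ continues $\beta$ and its last $n-i$ levels have shape $\theta$. Extend $E$ arbitrarily to a finite coloring of $[G]^{\le n}$, and apply Lemma \ref{ends} to obtain $G_1\subseteq G$.

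Given $a\in[G_1]^i$ with $i<n$, choose $s$ with $m_s>\hgt(a)$, and a level $M\ge m_s$ given by that lemma. All faces of $G_1\uhr M$ with trunk $a$ have the same $E$-value, which we call $E_a$. Thus $e(b)=E_a(\theta)$ whenever $b\in[G_1]^n$ has initial segment $a$, and its other levels are $\ge M$ and have shape $\theta$.

Apply $(\mathrm S_{n-1})$ to the coloring $a\mapsto E_a(\bullet)$ of $[G_1]^{n-1}$. We obtain $Y\subseteq G_1$, with $Z\oplus Y$ tame, and a pattern $\chi$ such that $E_a(\bullet)=\chi(\sh^\infty(a))$ for $a\in[Y]^{n-1}$.

To verify (a), let $a\in[Y]^i$ with $i<n$, and let $\theta$ have $n-i$ leaves. Let $\theta_a$ be $\sh^\infty(a)$ with its last leaf replaced by $\theta$. By Lemma \ref{shapes}(i) it suffices to prove that $E_a(\theta)=\chi(\theta_a)$. By Lemma \ref{shapes}(iii), choose a set $\lambda$ of limit shape $\theta$ in a far tail of $\lev(Y)$. Extend $a$ to $a'\in[Y]^{n-1}$ using the levels in $\lambda$, and extend $a'$ to $b\in[Y]^n$ using one sufficiently high level. Then
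\[
E_a(\theta)=e(b)=E_{a'}(\bullet)=\chi(\sh^\infty(a'))=\chi(\sh(b))=\chi(\theta_a).\qedhere
\]
\end{proof}

The next lemma satisfies one requirement for all live patterns at once. Its proof occupies the next two subsubsections.

\begin{lemma}\label{step}
Let $(Z_0,X,Q)$ be a state, and let $\Psi_\chi$ be an enumerator over $Z_0$ for each pattern $\chi$. There are a condition $(\tau,Y,Z)$ in $X$ and a state $(Z,Y/\tau,Q')$ with the following property. For each live pattern $\chi'$ of the new state, there are a live pattern $\chi$ of the old state and a face $\alpha$ of $\tau$ such that
\begin{enumerate}[\rm(i)]
\item $\alpha\cdot G\in\Sol(\chi)$ for all $G\in\Sol(\chi')$;
\item either $\alpha^-$ refutes $\Psi_\chi$, or there is an $x$ such that $\Psi_\chi^{\alpha\cdot G}(x)$ is undefined for all $G\in\Sol(\chi')$.
\end{enumerate}
\end{lemma}

Fix the data of the lemma. A \emph{class condition} is a tuple $p=(\tau,Y,Z,R)$, where $(\tau,Y,Z)$ is a condition and $R\subseteq Q$ is a nonempty $\Pi^{0,Z}_1$-class. To extend it, extend the condition and shrink $R$. A \emph{profile} is a map $f$ from $\tp(\tau)$ to patterns.

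\begin{definition}
Let $p=(\tau,Y,Z,R)$ be a class condition and $f$ a profile.
\begin{enumerate}[(i)]
\item $f$ is \emph{live} in $p$ if there are $e\in R$ and a pure extension $(\tau,U,Z^*)$ of $(\tau,Y,Z)$ such that $t\cdot U$ is almost $f(t)$-colored by $e$ for every $t\in\tp(\tau)$.
\item $f$ is \emph{rich} in $p$ if these witnesses can be chosen with the following further property. For every infinite $U'\subseteq U$ continuing $\tau$ with $Z^*\oplus U'$ tame, and every $t\in\tp(\tau)$, some finite subspace of $t\cdot U'$ is $f(t)$-colored by $e$ and refutes $\Psi_{f(t)}$.
\item A face $\alpha$ of $\tau$ is a \emph{$\chi$-refuter} in $p$ if $\alpha^-$ refutes $\Psi_\chi$, and $e(b)=\chi(\sh(b))$ for all $e\in R$ and all $b\in[\alpha\cdot Y]^n$ whose root lies in $\alpha^-$.
\item $f$ is \emph{covered} in $p$ if, for some $\chi$, it is constantly $\chi$ on the top of a $\chi$-refuter.
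\end{enumerate}
\end{definition}

A profile that is live (or rich) in a pure extension of $p$ is live (or rich) in $p$, with the same witnesses.

\subsubsection{Type I extensions}

These lengthen the stem so as to dispose of the rich profiles.

\begin{lemma}\label{typeI}
There is a class condition in which every rich profile is covered.
\end{lemma}

\begin{proof}
Suppose not, and let $r$ be the number of patterns. We build successive extensions $p_i=(\tau_i,Y_i,Z_i,R_i)$ for $i\le r$, where $p_0$ consists of the root of $X$ together with $X$, $Z_0$ and $Q$. For each $i\le r$, choose a profile $f_i$ that is rich but not covered in $p_i$, and write $m_i=\hgt(\tau_i)$.

Let $i<r$, and let $e$ and $(\tau_i,U,Z^*)$ witness that $f_i$ is rich. For $t\in\tp(\tau_i)$, call a finite subspace of $t\cdot U$ \emph{$t$-good} if it is $f_i(t)$-colored by $e$ and refutes $\Psi_{f_i(t)}$. Put $k_i=r^{r|\tp(\tau_i)|}$. We claim that some level $M$ of $U/\tau_i$ has the following property.
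\begin{enumerate}
\item[$(**)$] For every $k_i$-coloring of the nodes of $U/\tau_i$ on level $M$, there is a stem $\rho$ of $U/\tau_i$ of height $M$ whose top is monochromatic, and such that for every $t\in\tp(\tau_i)$ some face of $t\cdot\rho$ has a $t$-good trunk.
\end{enumerate}
Otherwise, combine counterexamples for all $M$ into one coloring of the nodes of $U/\tau_i$. Lemma \ref{ends} gives $U'$, with $Z^*\oplus U'$ tame, such that $U'\uhr M$ has a monochromatic top in $U/\tau_i$ for infinitely many $M$. By richness, each $t\cdot U'$ has a $t$-good subspace. Take such an $M$ above all these subspaces. By selection, $\rho=U'\uhr M$ is as in $(**)$, a contradiction.

Fix $M$ satisfying $(**)$, and put $\tau_{i+1}=U\uhr M$ and $Z_{i+1}=Z^*$. Select $Y_{i+1}\subseteq U$ continuing $\tau_{i+1}$ so that its levels $\ge M$ exceed the bounds in clause (a) for all subspaces of all $t\cdot U$ below $M$. Suppose that $\alpha$ is a face of $t\cdot\tau_{i+1}$ with a $t$-good trunk. Then $e(b)=f_i(t)(\sh(b))$ for every $b\in[\alpha\cdot Y_{i+1}]^n$ with root in $\alpha^-$. This holds by goodness if $b\subseteq\alpha^-$, and by (a) otherwise. Let $R_{i+1}$ consist of the members of $R_i$ that share this property of $e$, for all such $t$ and $\alpha$. This defines $p_{i+1}$, and each such $\alpha$ is an $f_i(t)$-refuter in it.

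Next we define, for $i=r,r-1,\dots,0$, a face $\sigma_i$ of $\tau_r$ continuing $\tau_i$ such that
\begin{equation}\label{focus}
\text{for $i\le j\le r$ and $u\in\tp(\sigma_i\uhr m_j)$, the pattern $f_j(u)$ depends only on $j$ and $u\uhr m_i$.}\tag{$\ddagger$}
\end{equation}
Let $\sigma_r=\tau_r$. Given $\sigma_{i+1}$ and $u\in\tp(\tau_{i+1})$, let $F(u)$ list the values that $f_{i+1},\dots,f_r$ take above $u$ according to \eqref{focus}. Color each node $v$ of $U/\tau_i$ on level $m_{i+1}$ by $(F(t\cdot v))_{t\in\tp(\tau_i)}$, where $U$ is the subspace used at stage $i$. There are at most $k_i$ colors, so $(**)$ gives a stem $\rho_i$. It is a face of $\tau_{i+1}$ continuing $\tau_i$, and by lifting $F$ is constant on the top of each $t\cdot\rho_i$. Hence $\sigma_i=\rho_i\cdot\sigma_{i+1}$ satisfies \eqref{focus}.

Choose a top node of $\sigma_0$, and let $t_i$ be its cut at $m_i$. There are $i<j\le r$ with $f_i(t_i)=f_j(t_j)$. Call this pattern $\chi$. By the choice of $\rho_i$, some face $\alpha$ of $t_i\cdot\rho_i$ is a $\chi$-refuter in $p_{i+1}$. Select a face $\alpha'$ of $(\alpha\cdot\sigma_{i+1})\uhr m_j$ with trunk $\alpha^-$. It is a face of $\tau_j$, and $\alpha'\cdot Y_j\subseteq\alpha\cdot Y_{i+1}$, so it is a $\chi$-refuter in $p_j$. Its top nodes, like $t_j$, are top nodes of $\sigma_i\uhr m_j$ above $t_i$. By \eqref{focus}, $f_j$ is constantly $\chi$ on $\tp(\alpha')$. Thus $f_j$ is covered in $p_j$, a contradiction.
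\end{proof}

\subsubsection{Type II extensions}

These keep the stem and force divergence, at the price of using several colorings at once.

\begin{lemma}\label{typeII}
Let $p=(\tau,Y,Z,R)$ be a class condition, and let $\mathcal F$ be a set of profiles none of which is rich in $p$. There are a pure extension $(\tau,Y',Z')$ of $(\tau,Y,Z)$ and nonempty $\Pi^{0,Z'}_1$-classes $R_1,\dots,R_q\subseteq R$, with $q\ge1$, satisfying the following.

Suppose that $f_i\in\mathcal F$ is live in $(\tau,Y',Z',R_i)$ for $i=1,\dots,q$. Then there are $t\in\tp(\tau)$, $\chi\in\{f_1(t),\dots,f_q(t)\}$ and $x$ such that $\Psi_\chi^H(x)$ is undefined for every infinite $H\subseteq t\cdot Y'$ which, for each $i$, is $f_i(t)$-colored by a member of $R_i$.
\end{lemma}

\begin{proof}
We use induction on $|\mathcal F|$, for all $p$ at once. If $\mathcal F=\emptyset$, take $q=1$ and $R_1=R$. Otherwise fix $f\in\mathcal F$. If $f$ is not live in $p$, then it is live in no pure extension, and the result for $\mathcal F\setminus\{f\}$ suffices.

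So suppose that $f$ is live. As it is not rich, there are $e\in R$, a pure extension $(\tau,U,Z^*)$ and $t\in\tp(\tau)$ such that, with $\chi=f(t)$, no finite subspace of $t\cdot U$ that is $\chi$-colored by $e$ refutes $\Psi_\chi$. For $V\subseteq2^x$, let $R^x_V$ be the class of $e'\in R$ such that $\Psi_\chi^b(x)$ meets $V$ whenever it is defined and $b\subseteq t\cdot U$ is finite and $\chi$-colored by $e'$. These classes are uniformly $\Pi^{0,Z^*}_1$, and $e\in R^x_{S_x}$. By Lemma \ref{scatter}, fix $x$ such that $\V=\{V:R^x_V\neq\emptyset\}$ is $l(\Psi_\chi)$-scattered.

Start from $(\tau,U,Z^*)$ and treat the $V\in\V$ in turn. For each $V$, apply the induction hypothesis to $\mathcal F\setminus\{f\}$, the current condition and the class $R^x_V$. Let $(\tau,Y',Z')$ be the last condition obtained, and let $R_1,\dots,R_q$ list all the classes obtained. They fall into groups, one for each $V$, and the classes in the group of $V$ are contained in $R^x_V$.

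Let $f_1,\dots,f_q$ be given. If in some group no $f_i$ equals $f$, then the induction hypothesis for that group gives the conclusion. Otherwise we use the $t$, $\chi$ and $x$ chosen above. Any $H$ as in the statement is then $\chi$-colored by a member of $R^x_V$ for every $V\in\V$. If $\Psi_\chi^H(x)$ were defined, it would meet every $V\in\V$, which is impossible.
\end{proof}

\begin{proof}[Proof of Lemma \ref{step}]
Take $p$ from Lemma \ref{typeI}, and apply Lemma \ref{typeII} to the set $\mathcal F$ of profiles not covered in $p$. Call the resulting condition $(\tau,Y,Z)$. Let $Q'$ consist of the colorings
\[
\rho\mapsto\big(e_i(t\cdot\rho)\big)_{1\le i\le q,\ t\in\tp(\tau)}\qquad(e_1\in R_1,\dots,e_q\in R_q)
\]
of $[Y/\tau]^n$. Then $(Z,Y/\tau,Q')$ is a state, and a pattern $\chi'$ for it is the same thing as a tuple of profiles $(f_1,\dots,f_q)$.

By lifting, if $G$ is $\chi'$-colored by the displayed coloring, then $t\cdot G$ is $f_i(t)$-colored by $e_i$ for all $i$ and $t$. The same holds for ``almost colored'': in clause (a), take the largest of the bounds for the finitely many subspaces of $G$ with a given level set. So if $\chi'$ is live, then each $f_i$ is live in $(\tau,Y,Z,R_i)$, and each $f_i(t)$ is a live pattern of the old state.

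Suppose that some $f_i$ is covered in $p$, by a $\chi$-refuter $\alpha$. Let $G\in\Sol(\chi')$, with witnesses $e_1,\dots,e_q$. Each $b\in[\alpha\cdot G]^n$ either has its root in $\alpha^-$, or lies in $t\cdot G$ for some $t\in\tp(\alpha)$. In both cases $e_i(b)=\chi(\sh(b))$. This gives (i) and the first alternative of (ii).

Otherwise all $f_i$ are in $\mathcal F$. Take $t$, $\chi$ and $x$ from Lemma \ref{typeII}, and let $\alpha=t$. This gives (i) and the second alternative of (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
Let $(Z_0,X_0,Q_0)$ be a state, and list the enumerators over $Z_0$ on $X_0$ as $\Phi_0,\Phi_1,\dots$. We build states $(Z_s,X_s,Q_s)$. To each live pattern $\chi$ of the $s$th state we attach a $Z_s$-computable map $\pi_\chi$ from subspaces of $X_s$ to subspaces of $X_0$, which preserves initial segments and their unions. For $s=0$ these maps are the identity.

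Given the $s$th state, apply Lemma \ref{step} with $\Psi_\chi^\rho=\Phi_s^{\pi_\chi(\rho)}$ for live $\chi$, and with arbitrary enumerators for the other patterns. This gives the next state. For each of its live patterns $\chi'$, take $\chi$ and $\alpha$ from the lemma, call $\chi$ the parent of $\chi'$, and put $\pi_{\chi'}(\rho)=\pi_\chi(\alpha\cdot\rho)$.

Each state has finitely many live patterns, and at least one by Lemma \ref{live}. By K\"onig's lemma there are live patterns $\chi_0,\chi_1,\dots$ such that $\chi_s$ is the parent of $\chi_{s+1}$. The sets $\mathcal G_s=\pi_{\chi_s}(\Sol(\chi_s))$ are nonempty and decreasing. For each $s$, one of the following holds:
\begin{itemize}
\item all members of $\mathcal G_{s+1}$ share a finite initial segment that refutes $\Phi_s$;
\item there is an $x$ such that $\Phi_s^H(x)$ is undefined for all $H\in\mathcal G_{s+1}$.
\end{itemize}
For a progress enumerator only the first is possible. So the common initial segments of the sets $\mathcal G_s$ grow without bound, and their union is an infinite subspace $G$.

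For every $s$, each finite initial segment of $G$ is an initial segment of a member of $\mathcal G_s$. Hence $G$ refutes $\Phi_s$ or $\Phi_s^G$ is partial, and $Z_0\oplus G$ is tame. Also, each finite initial segment of $G$ is $\chi_0$-colored by a member of $Q_0$. By compactness, so is $G$.
\end{proof}

This completes the proof of Theorem \ref{canon}.

\subsection{The main theorem and other combinatorial principles}

\begin{proof}[Proof of Theorem \ref{avoid}]
An $n$-element set has one of $C_{n-1}$ shapes and one of $C_n$ limit shapes. So Theorem \ref{canon} gives the positive assertions for $\PMTT$, $\CSL$ and $\RT$.

For $\TT$, give each $n$-level strong subtree of $2^{<\omega}$ the color of its leftmost chain. Identify a solution $G$ with $2^{<\omega}$ in the natural way, and keep the nodes that correspond to concatenations of the blocks $00$ and $01$. They form a $G$-computable copy of $2^{<\omega}$, and each $n$-element chain in it is the leftmost chain of a member of $[G]^n$.

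For the converses, take $D=\emptyset$ and $S=\{\sigma:K(\sigma)\ge|\sigma|-1\}$, where $K$ now denotes prefix-free complexity. Then $S\le_T\emptyset'$ and every $S_x$ is nonempty. There is no computable bounded enumeration of $S$, since the strings it lists at $x$ would have complexity $O(\log x)$. Color each subspace, or chain, by the shape of its level set. By Lemma \ref{shapes}(iii), a solution of this computable instance that omits one of the $C_{n-1}$ colors computes $\emptyset'$, and hence a bounded enumeration of $S$. For $\TT$, apply the lemma to the lengths of the nodes along a branch of the solution. Coloring by limit shapes gives the bound $C_n$ for strong avoidance.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Keep the same $S$. The reals all of whose initial segments lie in $S$ form a $\Pi^0_1$-class of positive measure, and each of them computes a bounded enumeration of $S$. By Theorem \ref{avoid} and bookkeeping, there are sets $Z_0\le_TZ_1\le_T\cdots$, none computing a bounded enumeration of $S$, such that each $Z_s$-computable instance of each principle with $\ell\ge C_{n-1}$ has a solution computable in a later set. The Turing ideal they generate is an $\omega$-model of all these principles in which $\WWKL$ fails.

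For the lower bound, each of the four principles implies $\RT^n_{<\infty,\ell}$, by coloring level sets. Work in $\RCA$, and suppose that the range of an injection $\kappa$ does not exist. For each fixed shape, the proof of Lemma \ref{shapes} uses only $\Sigma^0_1$-induction. It shows that every infinite set has subsets of all $C_{n-1}$ shapes with $n$ leaves. So $\RT^n_{<\infty,\ell}$ fails for $\ell<C_{n-1}$.
\end{proof}

A problem admits \emph{cone avoidance} if, whenever $B\not\le_TD$, each $D$-computable instance has a solution $G$ with $B\not\le_TD\oplus G$. It admits \emph{PA avoidance} if, whenever $D$ is not of PA degree, each $D$-computable instance has a solution $G$ with $D\oplus G$ not of PA degree. The strong versions allow arbitrary colorings.

Both properties are known to be special cases of avoidance of bounded enumeration (see \cite{Liu15}), and we recall why. A bounded enumeration of the initial segments of $B$ computes a tree with finitely many paths, one of which is $B$, and so it computes $B$. Next let $S$ consist of the initial segments of the $\{0,1\}$-valued diagonally noncomputable functions. Given $l$ and $e$, from any string of a suitable computable length one can read a guess at $\varphi_e(e)$, which is correct if the string is in $S$ and $\varphi_e(e)$ converges to a value $\le l$. So an enumeration of $S$ with bound $l$ computes a diagonally noncomputable function bounded by $l$, and such a function has PA degree \cite{J89}. The converse reductions are clear. Thus the bounds in Theorem \ref{avoid} also give cone avoidance and PA avoidance, and their strong versions.

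Finally we consider the Ramsey-like problems of \cite{P22}, including those with a promise. A \emph{configuration} is a $k$-coloring of the $n$-element subsets of some $\{0,\dots,r-1\}$. Under a coloring $f:[\omega]^n\to k$, each finite set, listed in increasing order, \emph{realizes} a configuration. A \emph{Ramsey-like problem} is given by two sets $\mathcal I$ and $\mathcal O$ of configurations. Its instances are the $f$ under which no member of $\mathcal I$ is realized. A solution is an infinite set in which no member of $\mathcal O$ is realized.

\begin{corollary}\label{ramseylike}
For a Ramsey-like problem, cone avoidance, PA avoidance and avoidance of bounded enumeration are equivalent. So are their strong versions.
\end{corollary}

\begin{proof}
The shape of a subset of $\lambda$ is obtained from $\sh(\lambda)$ by deleting the other leaves. So, for a pattern $\chi$, the configuration realized by $\lambda$ under $\chi\circ\sh$ depends only on $\sh(\lambda)$. Let $\mathcal C(\chi)$ be the set of configurations that arise in this way from all shapes. It does not depend on $D$ or $\kappa$. By Lemma \ref{shapes}(iii), if $L$ is infinite and $D\oplus L\not\ge_TD'$, then the configurations realized in $L$ under $\chi\circ\sh$ are exactly those of $\mathcal C(\chi)$.

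Suppose that some $\mathcal C(\chi)$ is disjoint from $\mathcal I$ but meets $\mathcal O$. With $D=\emptyset$, the coloring $\chi\circ\sh$ is a computable instance all of whose solutions compute $\emptyset'$. So all three properties fail.

Suppose that there is no such $\chi$. Given $D$, $S$ and a $D$-computable instance $f$, the statement $(\mathrm W_n)$ yields $G$ and $\chi$ such that $D\oplus G$ is tame and $f=\chi\circ\sh$ on $[G]^n$. The set of configurations realized in $G$ is $\mathcal C(\chi)$. It is disjoint from $\mathcal I$, and hence from $\mathcal O$. So $G$ is a solution, and all three properties hold.

For the strong versions, use limit shapes and $(\mathrm S_n)$.
\end{proof}

Consequently the combinatorial criteria for cone avoidance and strong cone avoidance given in \cite{P22} also characterize PA avoidance and strong PA avoidance.

\section{Conclusion}

For each principle considered here, implying $\WWKL$, implying $\WKL_0$ and implying $\ACA$ are the same thing. We mention two matters that our results do not settle.

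A variable word is \emph{ordered} if all occurrences of each variable precede those of the next. Ordered words do not form a space in our sense, and their partition theorem for $1$-variable words already implies $\ACA$ \cite{LHP}. The version $\mathsf{OVW}^0$ for colorings of words without variables does not imply $\ACA$ (see \cite{LP}).

\begin{question}
Does $\mathsf{OVW}^0$ admit strong avoidance of bounded enumeration?
\end{question}

Our construction uses ultrafilters and quantifies over all tame sets, so it gives no arithmetical bound on the solutions.

\begin{question}
Does every computable instance of $\PMTT^2$ or $\CSL^1$ have a low$_2$ solution that is not of PA degree?
\end{question}

\begin{thebibliography}{99}

\bibitem{ACDMP} P.-E. Angl\`es d'Auriac, P. A. Cholak, D. D. Dzhafarov, B. Monin and L. Patey, \emph{Milliken's tree theorem and its applications: a computability-theoretic perspective}, Mem. Amer. Math. Soc. 293 (2024); arXiv:2007.09739.

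\bibitem{CS} T. J. Carlson and S. G. Simpson, \emph{A dual form of Ramsey's theorem}, Adv. Math. 53 (1984), 265--290.

\bibitem{CP} P. Cholak and L. Patey, \emph{Thin set theorems and cone avoidance}, Trans. Amer. Math. Soc. 373 (2020), 2743--2773.

\bibitem{CLLY} C. T. Chong, W. Li, L. Liu and Y. Yang, \emph{The strength of Ramsey's theorem for pairs over trees: I. Weak K\"onig's lemma}, arXiv:1912.09049.

\bibitem{CHM} J. Chubb, J. L. Hirst and T. H. McNicholl, \emph{Reverse mathematics, computability, and partitions of trees}, J. Symb. Log. 74 (2009), 201--215.

\bibitem{DP} D. D. Dzhafarov and L. Patey, \emph{Coloring trees in reverse mathematics}, Adv. Math. 318 (2017), 497--514.

\bibitem{HS} N. Hindman and D. Strauss, \emph{Algebra in the Stone--\v Cech Compactification}, 2nd ed., de Gruyter, 2012.

\bibitem{J72} C. G. Jockusch, Jr., \emph{Ramsey's theorem and recursion theory}, J. Symb. Log. 37 (1972), 268--280.

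\bibitem{J89} C. G. Jockusch, Jr., \emph{Degrees of functions with no fixed points}, in: Logic, Methodology and Philosophy of Science VIII, North-Holland, 1989, 191--201.

\bibitem{LHP} Q. Le Hou\'erou and L. Patey, \emph{$\Pi^0_4$ conservation of a Carlson--Simpson lemma for 1-variable words}, arXiv:2607.28116.

\bibitem{Liu12} J. Liu, \emph{$\mathsf{RT}^2_2$ does not imply $\mathsf{WKL}_0$}, J. Symb. Log. 77 (2012), 609--620.

\bibitem{Liu15} L. Liu, \emph{Cone avoiding closed sets}, Trans. Amer. Math. Soc. 367 (2015), 1609--1630.

\bibitem{LP} L. Liu and L. Patey, \emph{The reverse mathematics of the Ordered Variable Word theorem}, arXiv:2606.12962.

\bibitem{Mil} K. R. Milliken, \emph{A Ramsey theorem for trees}, J. Combin. Theory Ser. A 26 (1979), 215--237.

\bibitem{MP} B. Monin and L. Patey, \emph{Pigeons do not jump high}, Adv. Math. 352 (2019), 1066--1095.

\bibitem{Pcomb} L. Patey, \emph{Combinatorial weaknesses of Ramseyan principles}, unpublished manuscript.

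\bibitem{P16} L. Patey, \emph{The strength of the tree theorem for pairs in reverse mathematics}, J. Symb. Log. 81 (2016), 1481--1499.

\bibitem{P22} L. Patey, \emph{Ramsey-like theorems and moduli of computation}, J. Symb. Log. 87 (2022), 72--108; arXiv:1901.04388.

\bibitem{SS} D. Seetapun and T. A. Slaman, \emph{On the strength of Ramsey's theorem}, Notre Dame J. Formal Logic 36 (1995), 570--582.

\bibitem{Sim} S. G. Simpson, \emph{Subsystems of Second Order Arithmetic}, 2nd ed., Cambridge University Press, 2009.

\bibitem{Wang} W. Wang, \emph{Some logically weak Ramseyan theorems}, Adv. Math. 261 (2014), 1--25.

\end{thebibliography}

\end{document}
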